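\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{prob}{Problem}
\newtheorem*{lemW}{Lemma W}
\newtheorem*{lemF}{Lemma F}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A martingale proof of localization]{A martingale proof of localization for random band matrices}
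\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schenker, fractional moments of the resolvent of a random band matrix decay exponentially on a length scale polynomial in the band width $W$. A short proof is given, for the same ensembles and with the same exponents. It consists in applying Jensen's inequality, three blocks at a time, to the Doob martingale of a fractional power of one resolvent entry. For the Gaussian band ensemble this gives the scale $W^8$ from first principles, and the scale $W^4$ with the help of a known bound on the inverse of a Gaussian matrix.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a large Hermitian matrix with independent random entries in a band of width $W$ are expected to be localized on about $W^2$ sites \cite{CMI,FM}. The first upper bound polynomial in $W$ is due to Schenker \cite{S}. It holds for a wide class of block tridiagonal matrices, in which the entries of a block may be dependent and the off-diagonal blocks may be singular or deterministic. The purpose of this paper is to give a simpler proof of that bound.

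The basic example is the \emph{Gaussian band ensemble}, with distribution proportional to
\begin{equation}\label{eq:GBE}
\e^{-\beta W\tr X^2}\,\di X
\end{equation}
on the complex Hermitian (or real symmetric) $N\times N$ matrices such that $X_{xy}=0$ for $|x-y|\ge W$. Here $\beta>0$ is any fixed normalization. For real $\lambda$, let $G(x,y)$ denote the $(x,y)$ entry of $(X-\lambda)^{-1}$.

\begin{thm}[{\cite[Theorem 1]{S}}]\label{thm:main}
Let $X$ be drawn from the Gaussian band ensemble, or from any ensemble satisfying Assumptions 1--3 of \S\ref{sec:band}. There are $\mu>0$ and $\sigma<\infty$ with the following property. For each $r>0$ and $s\in(0,1)$ there are $A_s<\infty$ and $\alpha_s>0$, independent of $W$ and $N$, such that
\begin{equation}\label{eq:main}
\E|G(x,y)|^s\ \le\ A_sW^{s\sigma}\,\e^{-\alpha_s|x-y|/W^{\mu}}
\end{equation}
whenever $|\lambda|\le r$ and $1\le x,y\le N$. In the Gaussian case one may take $\sigma=\frac12$ and $\mu=8$.
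\end{thm}

\begin{rems}
(1) The exponents for a general ensemble are given in \eqref{eq:exponents}. They are no larger than those of \cite{S}. (2) The proof quotes no result on random matrices or random operators. If one such result is admitted, the Gaussian exponent improves to $\mu=4$; see \S\ref{sec:four}. (3) Eigenvector localization is deduced from \eqref{eq:main} in \cite{S} by the standard argument of \cite{ASFH}, which is unaffected by the way \eqref{eq:main} is proved.
\end{rems}

\subsection{Sketch of the proof}
We keep the division of the theorem into two estimates, and the names given to them in \cite{S}. Both are proved below under the hypotheses of Theorem \ref{thm:main}. Constants may depend on $r,s,t$ and on the constants defining the ensemble, but not on $W,N,x,y$ or $\lambda\in[-r,r]$.

\begin{lemW}
The matrix $X-\lambda$ is almost surely invertible, and for $0<t<1$
\[
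\E|G(x,y)|^t\le CW^{t\sigma}.
\]
\end{lemW}

\begin{lemF}
For $0<s<t<1$,
\[
\E|G(x,y)|^s\le C\e^{-c|x-y|/W^\mu}\bigl(\E|G(x,y)|^t\bigr)^{s/t}.
\]
\end{lemF}

Theorem \ref{thm:main} follows on taking $t=(1+s)/2$. Lemma W is the usual a priori bound of the fractional moment method \cite{AM}. The difficulty lies in Lemma F.

Reveal the $W\times W$ blocks of $X$ from left to right, and let $M_k$ be the conditional expectation of $|G(x,y)|^t$ after $k$ steps. Given the first $k-2$ steps, the ratio $R=M_{k+1}/M_{k-2}$ has mean one. Hence $R^{s/t}$ has mean at most one, and the mean is close to one only if $R$ is nearly constant.

We know almost nothing about the function $M_{k+1}$. However, if blocks $k$ and $k+1$ lie between $x$ and $y$, there is a small change of these two blocks that divides $G(x,y)$ by exactly $1+\eta$, \emph{whatever the later blocks are}. This identity survives integration over the later blocks, so the same change divides $R$ by $(1+\eta)^t$. When $\eta$ is a suitable inverse power of $W$, the changed configuration is often about as likely as the original one. So $R$ is not nearly constant, and Jensen's inequality gains a factor $1-c\eta^2$ for every three blocks. The factors are deterministic, and Lemma F is obtained by multiplying them.

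The assumptions are stated in \S\ref{sec:band}, where Lemma W is proved. Lemma F is proved in \S\ref{sec:fluct}. The Gaussian ensemble is treated in \S\ref{sec:ens}.

\subsection{Remarks on the literature and an open problem}
The plan of playing fluctuations against an a priori bound is credited in \cite{S} to Aizenman, and was inspired by \cite{DS}. The dilation of a Schur complement used below, and the three-block event on which its cost is bounded, are taken from \cite{S}. The variables involved go back to Kunz and Souillard \cite{KS}.

What is replaced here is the passage from one dilation to exponential decay. In \cite{S} this takes a change of variables in all blocks at once, auxiliary random dilation parameters, and a conditioning under which those parameters are independent. The defect in H\"older's inequality is then expressed through variances in tilted measures. As these variances are random and dependent, a second use of H\"older's inequality and a stochastic domination lemma are needed. None of these steps occurs below.

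Later work has lowered the exponent for particular ensembles. In Gaussian models, $\mu=7$ was reached in \cite{PSSS}, and $\mu=4$ and $4+\varepsilon$ in \cite{CPSS} and \cite{CS}, respectively. Cipolloni, Peled, Schenker and Shapiro \cite{CPSS} deform all blocks simultaneously, which calls for cutoff functions and a large deviation bound on the number of bad blocks. Chen and Smart \cite{CS} give a short proof of a lower bound on the variance of the logarithm of the norm of a resolvent block. For the passage to decay, which they call ``arguably the most complicated part of the proof,'' they refer to \cite{S,B}. Drogin \cite{D1} obtains the optimal $\mu=2$ by conditioning on all Schur complements and on a sequence of directions. He requires a smooth density for every entry of the off-diagonal blocks, which excludes \eqref{eq:GBE}. For Gaussian diagonal blocks and scalar hopping, the scale $W^2$ is reached by transfer matrix methods in \cite{D2} and, up to a factor $W^\varepsilon$, in \cite{Y}. The optimal exponent is not obtained here.

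Two general ideas are also borrowed. The decay of fractional moments of a positive martingale with non-degenerate ratios is the mechanism of Kakutani's theorem \cite{K}. Ruling out concentration by comparison with a slightly deformed copy is the Mermin--Wagner argument. It is developed in general in \cite{Ch}, and is used for band matrices in \cite{CPSS,D1}; in \cite{D2} it is applied to a Radon--Nikodym derivative in a formula for Lyapunov gaps. The step that appears to be new is to apply these ideas to the Doob martingale of $|G(x,y)|^t$.

That step would work equally well for any other local map that rescales $G(x,y)$. This suggests the following question.

\begin{prob}
For the ensemble \eqref{eq:GBE}, is there a map of a bounded number of consecutive blocks that satisfies the analogues of \eqref{eq:scale}, \eqref{eq:cov} and \eqref{eq:overlap} with $\eta$ of order $W^{-1/2}$? This would give $\mu=2$.
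\end{prob}

\section{Band matrices}\label{sec:band}

Let $V_1,T_1,V_2,T_2,\dots$ be independent random $W\times W$ matrices, with the $V_k$ Hermitian and identically distributed and the $T_k$ identically distributed. Let $X$ be the upper left $N\times N$ corner of
\begin{equation}\label{eq:block}
\begin{pmatrix}
V_1&T_1&&\\
T_1^\dagger&V_2&T_2&\\
&T_2^\dagger&V_3&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
For a general ensemble $N$ is a multiple of $W$, as in \cite[\S3]{S}. For the Gaussian ensemble $N$ will be arbitrary. The following are the assumptions of \cite[\S3]{S}. The width $W$ ranges over a set of positive integers. The objects $\cA,\cT,\rho,\Omega$ depend on $W$, but the constants do not. We put $\norm{Y^{-1}}=\infty$ if $Y$ is singular.

\begin{ass}
There is a real vector space $\cA$ of $W\times W$ matrices, closed under products and adjoints, such that $V_k$ lies in its Hermitian part $\cA^H$ and $T_k$ lies in\footnote{In \cite{S} the first inclusion is the definition of $\cT$; the second is asserted in the remark that follows it, and is used for Lemma W. It is listed here because it does not follow from the first for every algebra: take the diagonal matrices and $T=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$. It holds for all the ensembles of \cite[\S5]{S}, and we too use it only for Lemma W.}
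\[
\cT=\{T:\ T^\dagger\cA T\subset\cA,\ \ T\cA T^\dagger\subset\cA\}.
\]
\end{ass}

\begin{ass}
The matrix $V_k$ has a density $\rho$ with respect to Lebesgue measure on $\cA^H$, with two properties.

\emph{Wegner estimates.} There are $\kappa>0$ and $\sigma_0\ge0$ such that, for all $u>0$, all $A,A'\in\cA^H$ and all $B$ in the algebra generated by $\cA$ and $\cT$,
\begin{gather}
\Prob\bigl(\norm{(V_1-A)^{-1}}>uW^{1+\sigma_0}\bigr)\le\frac{\kappa}{u},\label{eq:W1}\\
\Prob\left(\norm{\begin{pmatrix}V_1-A&B\\B^\dagger&V_2-A'\end{pmatrix}^{-1}}>uW^{1+\sigma_0}\right)\le\frac{2\kappa}{u}.\label{eq:W2}
\end{gather}

\emph{Regularity.} There are $p_0,\epsilon>0$, $\delta\in(0,1]$, $L,a,\zeta\ge0$ and a set $\Omega\subset\cA^H$ with $\Prob(V_k\in\Omega)\ge p_0$, such that each $V\in\Omega$ satisfies $\norm V\le LW^a$ and
\begin{equation}\label{eq:reg}
\rho(V')\ge\delta\rho(V'')\quad\text{if}\quad\norm{V'-V},\ \norm{V''-V}\le\epsilon W^{-\zeta}.
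\end{equation}
\end{ass}

\begin{ass}
There are $q_0,\tau>0$ and $b\ge0$ such that $\Prob(\norm{T_k}\le\tau W^b)\ge q_0$.
\end{ass}

We shall prove Lemmas W and F with
\begin{equation}\label{eq:exponents}
\sigma=1+\sigma_0,\qquad\mu=2\nu+1,\qquad\nu=\zeta+\max(a,\,1+\sigma_0+2b).
\end{equation}

The set $\cT$ contains $\cA$ and is closed under products. If $A\in\cA^H$ is invertible, then $I$ and $A^{-1}$ are real polynomials in $A$ without constant term, so they belong to $\cA^H$. Such an $A$ exists by \eqref{eq:W1}.

\begin{proof}[Proof of Lemma W]
Let $x$ and $y$ lie in blocks $i$ and $j$. Eliminate the other blocks from $X-\lambda$ one at a time by taking Schur complements. We claim that at each stage the matrix is block tridiagonal, with off-diagonal blocks in $\cT$ and diagonal blocks $V_k-A_k$, $A_k\in\cA^H$. Moreover, the off-diagonal blocks and the $A_k$ depend only on the $T$'s and on the $V$'s already eliminated.

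This holds at the start, with $A_k=\lambda I$. If it holds at some stage, the next pivot $\Delta=V_k-A_k$ is almost surely invertible by \eqref{eq:W1}. Let $B$ be the block above it and $B'$ the block to its right (zero if absent). The elimination subtracts $B\Delta^{-1}B^\dagger$ and $(B')^\dagger\Delta^{-1}B'$ from the neighboring diagonal blocks, and couples them by $-B\Delta^{-1}B'$. This proves the claim.

The final matrix has the form in \eqref{eq:W1} if $i=j$ and that in \eqref{eq:W2} otherwise, and $G(x,y)$ is an entry of its inverse. Integrating first over $V_i$ and $V_j$, we find that $X-\lambda$ is almost surely invertible and $\Prob(|G(x,y)|>u)\le K/u$ with $K=2\kappa W^\sigma$. Therefore
\begin{equation}\label{eq:tail}
\E|G(x,y)|^t\le\int_0^\infty tu^{t-1}\min(1,K/u)\,\di u=\frac{K^t}{1-t}.\qedhere
\end{equation}
\end{proof}

\section{Fluctuations}\label{sec:fluct}

Since $|G(x,y)|=|G(y,x)|$, we may suppose that $x$ and $y$ lie in blocks $i\le j$. Write $G=G(x,y)$, with $G=0$ where $X-\lambda$ is singular. We work on the product space of the pairs $(V_l,T_l)$. Let $\E_k$ denote integration over the pairs with $l>k$. This is the conditional expectation given the first $k$ pairs, and $\E_0=\E$.

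Put $S_1=0$ and
\begin{equation}\label{eq:Gamma}
\Gamma_k=V_k-\lambda-S_k,\qquad S_{k+1}=T_k^\dagger\Gamma_k^{-1}T_k.
\end{equation}
The matrix $S_k$ depends only on the first $k-1$ pairs. By induction and \eqref{eq:W1}, almost surely $S_k,\Gamma_k\in\cA^H$ and $\Gamma_k$ is invertible.

For $0<\eta\le1$ and $k\ge2$, let $\Phi_k$ be the map that replaces $V_k$ and $V_{k+1}$ by
\begin{equation}\label{eq:Phi}
V_k'=V_k+\eta\Gamma_k,\qquad V_{k+1}'=V_{k+1}-\frac{\eta}{1+\eta}S_{k+1},
\end{equation}
and changes nothing else. With $D=\dim\cA^H$, define almost surely
\[
J_k=(1+\eta)^D\,\frac{\rho(V_k')\rho(V_{k+1}')}{\rho(V_k)\rho(V_{k+1})}.
\]

\begin{lem}\label{lem:Phi}
If $i<k\le j-2$, then almost surely
\begin{equation}\label{eq:scale}
G\circ\Phi_k=\frac{G}{1+\eta},
\end{equation}
and for every measurable $f\ge0$,
\begin{equation}\label{eq:cov}
\E_{k-2}f\ \ge\ \E_{k-2}\bigl(J_k\cdot f\circ\Phi_k\bigr).
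\end{equation}
\end{lem}

\begin{proof}
Split the solution of $(X-\lambda)\psi=\mathbf e_y$ into blocks $\psi_l$, padding the last with zeros if necessary. The first $j-1$ block equations are equivalent to $\psi_l=-\Gamma_l^{-1}T_l\psi_{l+1}$ for $l<j$. Thus $G$ is a coordinate of
\[
\psi_i=(-\Gamma_i^{-1}T_i)\cdots(-\Gamma_{j-1}^{-1}T_{j-1})\,\psi_j.
\]
The remaining equations determine $\psi_j,\psi_{j+1},\dots$, and involve the first $j-1$ pairs only through $S_j$. By \eqref{eq:Gamma}, the map $\Phi_k$ multiplies $\Gamma_k$ by $1+\eta$ and so divides $S_{k+1}$ by $1+\eta$. The shift of $V_{k+1}$ cancels the effect of this on $\Gamma_{k+1}$. Hence all $\Gamma_l$ with $l\ne k$ are unchanged, and so are $S_j$ and $\psi_j$. This gives \eqref{eq:scale}.

Now fix all variables except $V_k$ and $V_{k+1}$. The substitution \eqref{eq:Phi} is a dilation of $V_k$ by $1+\eta$ about the point $\lambda+S_k$ and, for each $V_k$, a translation of $V_{k+1}$. It therefore multiplies Lebesgue measure by $(1+\eta)^D$. Make this substitution in the integral of $f$, and discard the set where $J_k$ is undefined. This gives \eqref{eq:cov}.
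\end{proof}

\begin{lem}\label{lem:overlap}
There are constants $c_0,p\in(0,1]$ such that, for $\eta=c_0W^{-\nu}$,
\begin{equation}\label{eq:overlap}
\E_{k-2}\min(1,J_k)\ge p\quad\text{almost surely, for all }k\ge2.
\end{equation}
\end{lem}

\begin{proof}
Call $l$ \emph{good} if
\[
V_l\in\Omega,\qquad\norm{\Gamma_l^{-1}}\le\frac{2\kappa}{p_0}W^{1+\sigma_0},\qquad\norm{T_l}\le\tau W^b.
\]
Given the first $l-1$ pairs, the second condition fails with probability at most $p_0/2$ by \eqref{eq:W1}, so $l$ is good with probability at least $p_0q_0/2$. Thus, given the first $k-2$ pairs, the indices $k-1,k,k+1$ are all good with probability at least $(p_0q_0/2)^3$.

On that event $\norm{S_k}$ and $\norm{S_{k+1}}$ are at most $CW^{1+\sigma_0+2b}$, and $\norm{\Gamma_k}\le LW^a+r+\norm{S_k}$. Both shifts in \eqref{eq:Phi} then have norm at most $C'\eta W^{\nu-\zeta}$, which is at most $\epsilon W^{-\zeta}$ if $c_0$ is small. So $J_k\ge\delta^2$ by \eqref{eq:reg}. Take $p=\delta^2(p_0q_0/2)^3$.
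\end{proof}

\begin{prop}\label{prop:mart}
Let $0<s<t<1$. There is $c\in(0,1]$, depending only on $s$ and $t$, such that \eqref{eq:overlap} for any $\eta,p\in(0,1]$ implies
\[
\E|G|^s\le(1-cp\eta^2)^{\lfloor(j-i)/3\rfloor}\bigl(\E|G|^t\bigr)^{s/t}.
\]
\end{prop}

\begin{proof}
Let $\theta=s/t$ and $q=(1+\eta)^{t/2}$. The function
\[
\varphi(u)=1+\theta(u-1)-u^\theta,\qquad u\ge0,
\]
has $\varphi(1)=\varphi'(1)=0$ and $\varphi''>0$. So it is non-negative, monotone on each side of $1$, and at least a constant times $(u-1)^2$ on $[\frac12,2]$. For every $u\ge0$, either $u\ge q$ or $u/q^2\le1/q$. Hence
\begin{equation}\label{eq:phi}
\varphi(u)+\varphi(u/q^2)\ge\min\{\varphi(q),\varphi(1/q)\}\ge2c\eta^2.
\end{equation}

Let $M_l=\E_l|G|^t$, which is almost surely finite by Lemma W. We claim that
\begin{equation}\label{eq:step}
\E_{k-2}M_{k+1}^\theta\le(1-cp\eta^2)\,M_{k-2}^\theta\qquad\text{for }i<k\le j-2.
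\end{equation}
Fix the first $k-2$ pairs. If $M_{k-2}=0$, both sides vanish. Otherwise $R=M_{k+1}/M_{k-2}$ satisfies $\E_{k-2}R=1$. The map $\Phi_k$ fixes the first $k-2$ pairs and does not involve the pairs after the $(k+1)$st. Integrating the $t$th power of the modulus of \eqref{eq:scale} over the latter, we get $R\circ\Phi_k=R/q^2$. Now apply \eqref{eq:cov} to $f=\varphi(R)$, and then use \eqref{eq:phi} and \eqref{eq:overlap}:
\begin{align*}
1-\E_{k-2}R^\theta&=\E_{k-2}\,\varphi(R)\\
&\ge\tfrac12\,\E_{k-2}\bigl(\varphi(R)+J_k\,\varphi(R/q^2)\bigr)\\
&\ge c\eta^2\,\E_{k-2}\min(1,J_k)\ \ge\ cp\eta^2.
\end{align*}
This is \eqref{eq:step}.

Let $m=\lfloor(j-i)/3\rfloor$. Using \eqref{eq:step} for $k=i+1,i+4,\dots,i+3m-2$, and Jensen's inequality at the two ends, we obtain
\[
\E|G|^s\le\E M_{i+3m-1}^\theta\le(1-cp\eta^2)^m\,\E M_{i-1}^\theta\le(1-cp\eta^2)^m\bigl(\E|G|^t\bigr)^\theta.\qedhere
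\]
\end{proof}

\begin{proof}[Proof of Lemma F]
Since $\lfloor(j-i)/3\rfloor\ge|x-y|/(3W)-1$, the factor in Proposition \ref{prop:mart} is at most
\begin{equation}\label{eq:rate}
\exp\Bigl(1-\frac{cp\eta^2}{3W}|x-y|\Bigr).
\end{equation}
By Lemma \ref{lem:overlap} we may take $\eta=c_0W^{-\nu}$, which gives $\mu=2\nu+1$.
\end{proof}

This proves Theorem \ref{thm:main} under Assumptions 1--3.

\section{The Gaussian ensemble}\label{sec:ens}

For any $N$, the ensemble \eqref{eq:GBE} is a corner of \eqref{eq:block}. Here $\rho(V)\propto\e^{-\beta W\tr V^2}$, and $T_k$ has density proportional to $\e^{-2\beta W\tr T^\dagger T}$ on the strictly lower triangular matrices. Assumption 1 holds with $\cA$ the algebra of all complex (or all real) matrices. The other assumptions are checked by standard arguments, included for completeness.

\subsection{The Wegner estimate}

\begin{lem}[Wegner \cite{W}]\label{lem:wegner}
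Let $Y$ be the sum of a fixed Hermitian $n\times n$ matrix and a real diagonal matrix whose entries are independent, with densities bounded by $\rho_\infty$. Then $\Prob(\norm{Y^{-1}}>u)\le2\pi\rho_\infty n/u$ for all $u>0$.
\end{lem}

\begin{proof}
If $Y$ has an eigenvalue in $(-1/u,1/u)$, then the positive quantity $\Im\tr(Y-\im/u)^{-1}$ exceeds $u/2$. By the Schur complement formula, the $l$th term of the trace is $(Y_{ll}-z)^{-1}$, where $z$ is independent of $Y_{ll}$ and $\Im z>0$. Since $\int_\R\Im(v-z)^{-1}\di v=\pi$, its imaginary part has mean at most $\pi\rho_\infty$. Apply Markov's inequality.
\end{proof}

The diagonal entries of $X$ have $\rho_\infty=\sqrt{\beta W/\pi}$. The cases $n=W$ and $n=2W$ give \eqref{eq:W1} and \eqref{eq:W2} with $\sigma_0=\frac12$.

The lemma also shows that all principal submatrices of $X-\lambda$ are almost surely invertible. By the Schur complement formula, the restriction of $(X-\lambda)^{-1}$ to the sites $\{x,y\}$ is the inverse of a matrix of size $n\le2$. Given all entries of $X$ other than $X_{xx}$ and $X_{yy}$, that matrix is of the form in the lemma. So $\Prob(|G(x,y)|>u)\le C\sqrt W/u$. By \eqref{eq:tail}, Lemma W holds with $\sigma=\frac12$, for every $N$.

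\subsection{Norm bounds and regularity}\label{sec:norm}
Let $Y$ be $V_k$ or $T_k$. For unit vectors $v,w$, the variable $\Re\ip{v,Yw}$ is a centered Gaussian of variance at most $1/(2\beta W)$. The unit sphere of $\C^W$ has a $\frac14$-net of at most $9^{2W}$ points, and $\norm Y\le2\max\Re\ip{v,Yw}$ with $v,w$ ranging over the net. Hence
\[
\Prob(\norm Y>L)\le9^{4W}\e^{-\beta WL^2/4}\le\tfrac12
\]
for a large constant $L$. This gives Assumption 3 with $b=0$.

Take $\Omega=\{V:\norm V\le L\}$. If $V'$ and $V''$ are within $W^{-2}$ of $V\in\Omega$, then
\[
\Bigl|\ln\frac{\rho(V')}{\rho(V'')}\Bigr|\le\beta W^2\norm{V'-V''}\norm{V'+V''}\le4\beta(L+1).
\]
So Assumption 2 holds with $a=0$ and $\zeta=2$, and $\nu=\frac72$. Section \ref{sec:fluct} did not require $W$ to divide $N$, so Lemma F holds with $\mu=8$ for every $N$. The proof of Theorem \ref{thm:main} is complete.\qed

\subsection{The exponent four}\label{sec:four}
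This subsection is not needed for Theorem \ref{thm:main}. It shows that the exponent of \cite{CPSS,CS} results from changing only the definition of a good index. The conditions used are of the same kind as in \cite{CS}.

Let $|\cdot|$ denote the Hilbert--Schmidt norm. We quote the following bound of Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}. If $V$ has density proportional to $\e^{-\beta W\tr V^2}$ on the Hermitian (or real symmetric) $W\times W$ matrices, and $A$ is a fixed matrix of the same type, then
\begin{equation}\label{eq:APSSS}
\Prob\bigl(|(V-A)^{-1}|\ge uW\bigr)\le C_\beta/u,\qquad u\ge1,
\end{equation}
where $C_\beta$ depends only on $\beta$.

\begin{thm}
For the Gaussian band ensemble, \eqref{eq:main} holds with $\sigma=\frac12$ and $\mu=4$.
\end{thm}

\begin{proof}
By Lemma W, Proposition \ref{prop:mart} and \eqref{eq:rate}, it is enough to prove \eqref{eq:overlap} with $\eta=W^{-3/2}$ and a constant $p$. The matrix $\xi_l=\sqrt{2\beta W}\,V_l$ is a standard Gaussian vector in $\cA^H$ for the inner product $\ip{A,B}=\tr AB$, and $D\le W^2$. The map $\Phi_k$ sends $\xi_k$ to $(1+\eta)\xi_k-h_k$ and $\xi_{k+1}$ to $\xi_{k+1}-h_{k+1}$, where
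\[
h_k=\eta\sqrt{2\beta W}\,(\lambda+S_k),\qquad h_{k+1}=\frac{\eta}{1+\eta}\sqrt{2\beta W}\,S_{k+1}.
\]
Therefore
\begin{multline*}
\ln J_k=D\ln(1+\eta)-\bigl(\eta+\tfrac12\eta^2\bigr)|\xi_k|^2\\
+(1+\eta)\ip{\xi_k,h_k}+\ip{\xi_{k+1},h_{k+1}}-\tfrac12|h_k|^2-\tfrac12|h_{k+1}|^2.
\end{multline*}
Put $h_{k-1}=0$, and call $l\in\{k-1,k,k+1\}$ good if
\[
|\xi_l|^2\le D+2\sqrt D,\qquad\ip{\xi_l,h_l}\ge0,\qquad|\Gamma_l^{-1}|\le KW,\qquad\norm{T_l}\le L.
\]
Condition on the first $l-1$ pairs, which determine $h_l$. By Chebyshev's inequality and the symmetry $\xi_l\mapsto-\xi_l$, the first two conditions hold together with probability at least $\frac14$. By \eqref{eq:APSSS}, the third fails with probability at most $\frac18$ if $K$ is a large constant. The fourth is independent of these and has probability at least $\frac12$ by \S\ref{sec:norm}. So, given the first $k-2$ pairs, all three indices are good with probability at least $16^{-3}$.

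On that event $|S_k|,|S_{k+1}|\le L^2KW$, so $|h_k|$ and $|h_{k+1}|$ are at most $C=\sqrt{2\beta}\,(r+L^2K)$. Since $\ln(1+\eta)\ge\eta-\frac12\eta^2$,
\[
\ln J_k\ge-\eta^2D-3\eta\sqrt D-C^2\ge-4-C^2.
\]
This gives \eqref{eq:overlap} with $p=16^{-3}\e^{-4-C^2}$.
\end{proof}

\end{document}
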